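\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{On the Optimal Form of the Uniform Theorem of Kurtz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\IQ{{\mathbb{Q}}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\id{{\rm id}}
\def\AA{{\mathcal A}}
\def\GEN{1\mbox{-}\mathsf{GEN}}
\def\SWWKL{(1-*)\mbox{-}\mathsf{WWKL}}
\def\NULL{\mathsf{NULL}}
\def\AV{\mathsf{AV}}
\def\RAV{\mathsf{RAV}}
\def\DNC{\mathsf{DNC}}
\def\BCT{\mathsf{BCT}}
\def\leqW{\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

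\begin{document}

\begin{abstract}
Brattka, Hendtlass and Kreuzer proved that the problem of finding a $1$--generic point is Weihrauch
reducible to the jump of a variant of Weak Weak K\H{o}nig's Lemma.
We replace this oracle by a strictly weaker, limit computable one. It asks for a point outside of given
null sets whose $i$--th block of $\ell(i)$ bits differs from a single number, which is given by a counter
that increases at most $h(i)$ times. We prove that this oracle suffices if and only if
$\sum_ih(i)2^{-\ell(i)}$ diverges.
This yields the exact number of mind changes for which Demuth randomness computes a $1$--generic point.
It also shows that every Martin-L\"of random point of positive effective dimension relative to the halting
problem computes one.
Finally, we prove that no computable approximation of maximal complexity can replace randomness here:
a tree that omits only a computable, vanishing fraction of the children of each node has a path of
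minimal Turing degree. In particular, there are diagonally non-computable functions of minimal degree
below every computable order function, which settles an open question.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The $1$--generic points of Cantor space form a comeager set of measure zero.
Nevertheless, they can be produced by tossing a coin.
Kurtz \cite{Kur81} proved this for almost every sequence of tosses, and Kautz \cite{Kau91} identified a
sufficient level of randomness.

\begin{theorem}[Theorem of Kurtz]
\label{thm:Kurtz}
Every $2$--random point computes a $1$--generic point.
\end{theorem}

In their study of the Baire Category Theorem, Brattka, Hendtlass and Kreuzer placed the problem $\GEN$
between two versions $\BCT_0$ and $\BCT_2$ of that theorem. They separated it from $\BCT_2$ with the
following uniform result \cite[Theorem~10.7]{BHK18} (see Section~\ref{sec:preliminaries} for the notation).

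\begin{fact}[Uniform Theorem of Kurtz]
\label{fact:BHK}
$\GEN\leqW\SWWKL'$.
\end{fact}

The proof uses the fireworks technique of Rumyantsev and Shen \cite{RS14}.
By an analysis of the same technique, Bienvenu and Porter \cite[Theorem~3.2]{BP19} showed that every Demuth random
point computes a $1$--generic point. To our knowledge this is the strongest earlier form of
Theorem~\ref{thm:Kurtz}. Weak $2$--randomness is known to be insufficient.

The aim of this paper is to weaken the oracle in Fact~\ref{fact:BHK} and to find the point at which the
reduction breaks down. A {\em block scheme} is a pair $(\ell,h)$ of computable functions
$\ell,h:\IN\to\IN$ such that $\ell$ is strictly increasing, $\ell(0)\geq2$ and $h(i)\leq2^{\ell(i)-1}$.
We cut $r\in2^\IN$ into consecutive blocks of lengths $\ell(0),\ell(1),...$, and we write
$r[i]<2^{\ell(i)}$ for the number whose binary notation is block $i$.

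\begin{definition}[Random avoidance]
Let $(\ell,h)$ be a block scheme.
\begin{enumerate}
\item An instance of $\NULL$ is a double sequence of open sets $U_{e,k}\In2^\IN$ such that
      $\bigcap_kU_{e,k}$ has measure zero for each $e$.
      The solutions are the points outside of $\bigcup_e\bigcap_kU_{e,k}$.
\item An instance of $\AV_{\ell,h}$ is a function $b:\IN\to\IN$ with $b\leq h$, named by a pointwise
      non-decreasing sequence of functions that converges to $b$.
      The solutions are the $r\in2^\IN$ with $r[i]\not=b(i)$ for all $i$.
\item $\RAV_{\ell,h}:=\NULL\cap\AV_{\ell,h}$ asks for a common solution of both.
\end{enumerate}
\end{definition}

Neither part computes $1$--generic points on its own. The problem $\AV_{\ell,h}$ is even computable, since
$111...$ is always a solution, and every weakly $2$--random point solves all computable instances of $\NULL$.
Our main result describes when the intersection does.

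\begin{theorem}[Optimal Uniform Theorem of Kurtz]
\label{thm:main}
For every block scheme $(\ell,h)$ we have $\RAV_{\ell,h}\lW\SWWKL'$, and
\[\GEN\leqW\RAV_{\ell,h}\iff\sum_{i=0}^\infty h(i)2^{-\ell(i)}=\infty.\]
\end{theorem}

We prove the strict reduction and the necessity of divergence in Section~\ref{sec:avoidance}, and its
sufficiency in Section~\ref{sec:Kurtz}.
In Section~\ref{sec:random} we derive two improvements of the Theorem of Bienvenu and Porter.
\begin{itemize}
\item Demuth randomness for tests with $h(n)$ mind changes guarantees a $1$--generic point if and only if
      $\sum_nh(n)2^{-n}=\infty$.
\item Every Martin-L\"of random point that is complex relative to $\emptyset'$ computes a $1$--generic point.
      The Martin-L\"of random exceptions to the Theorem of Kurtz form a set of Hausdorff dimension zero.
\end{itemize}

One would like to omit Martin-L\"of randomness from the second statement, at least for points whose complexity is
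close enough to the maximum. We show that this is impossible for every computable meaning of ``close enough''.
The obstruction is a basis theorem for minimal Turing degrees, which we prove in Section~\ref{sec:minimal} and
apply in Section~\ref{sec:gauge}.

This basis theorem has a history of its own.
Kumabe and Lewis \cite{KL09} constructed a diagonally non-computable function of minimal degree, and Khan and Miller
\cite{KM17} did so relative to any oracle, with a fast growing computable bound.
Recently, Liu \cite{Liu26} obtained linear bounds and proved that the minimal degrees have Hausdorff dimension one.
Whether every computable order function can serve as a bound is left open in \cite[Question~1.4]{Liu26}, with
reference to Miller. We prove that it can.

\section{Preliminaries}
\label{sec:preliminaries}

In this section we fix our notation and collect the known results that we need.

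\subsection*{The Weihrauch Lattice}

We follow \cite{BHK18}. For multi-valued functions $f,g$ on represented spaces, $f\leqW g$ means that there are
computable $H,K$ such that $H\langle\id,GK\rangle$ realizes $f$ whenever $G$ realizes $g$.
The {\em jump} $f'$ is $f$ with each input name replaced by a sequence that converges to it, and $f^{(n)}$ is the
$n$--fold jump. The {\em intersection} is given by $(f\cap g)(x,y):=f(x)\cap g(y)$.
Open subsets of $2^\IN$ are named by lists of words, $\prefix$ is the prefix relation, and $\mu$ is the uniform measure.

A point $p\in2^\IN$ is {\em $1$--generic in $q$} if, for each set $W$ of words that is c.e.\ in $q$, some prefix of $p$
belongs to $W$ or has no extension in $W$. The set of these points is $\GEN(q)$.
The problem $\SWWKL$ of \cite{BGH15} receives binary trees $T_n$ with $\mu([T_n])>1-2^{-n}$ for all $n$ and returns
some $(n,x)$ with $x\in[T_n]$.

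If $\GEN\leqW g$, then $g$ has an instance with a computable name all of whose solutions compute $1$--generic points.
This follows by applying the reduction to a computable $q$.

\subsection*{Randomness and Degrees}

A point is {\em weakly $2$--random} if it lies in no $\Pi^0_2$--class of measure zero.
By $K^z$ we denote prefix-free complexity relative to $z$.
An {\em order function} is computable, non-decreasing and unbounded.
General references for the following are \cite{DH10,Nie09}.

\begin{fact}
\label{fact:known}
\begin{enumerate}
\item Every $\Pi^0_1$--class of positive measure contains a Martin-L\"of random point of hyperimmune-free degree.
      Such a point is weakly $2$--random and computes no $1$--generic point
      (see \cite[Proposition~3.6.4]{Nie09}).
\item A Martin-L\"of random point that is not weakly $2$--random computes a non-computable c.e.\ set
      (Hirschfeldt and Miller, see \cite[Corollary~7.2.12]{DH10}).
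\item Every non-computable c.e.\ set computes a $1$--generic point (see \cite[VI.3.9]{Soa87}).
\item No point of minimal Turing degree computes a $1$--generic point.
\end{enumerate}
\end{fact}

\subsection*{Hausdorff Measures}

Let $\gamma$ be a positive function on $\IN$. The {\em $\gamma$--weight} of a set $B$ of words is
$\sum_{w\in B}\gamma(|w|)$. A set $A\In2^\IN$ is {\em $\gamma$--null} if there are sets $B$ of arbitrarily small
$\gamma$--weight with $A\In\bigcup_{w\in B}w2^\IN$.
The Hausdorff dimension of $A$ is the infimum of all $s>0$ for which $A$ is null for $n\mapsto2^{-sn}$.

\section{Random Avoidance}
\label{sec:avoidance}

In this section we prove upper bounds on the strength of $\RAV_{\ell,h}$.
For a block scheme we let $L(i):=\sum_{j<i}\ell(j)$ be the position at which block $i$ begins.
We note that $\ell(i)\geq i+2$.

\begin{proposition}[Upper bound]
\label{prop:upper}
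$\RAV_{\ell,h}$ is limit computable and $\RAV_{\ell,h}\lW\SWWKL'$ for every block scheme $(\ell,h)$.
\end{proposition}
\begin{proof}
Let $p$ be a name of an instance $((U_{e,k}),b)$. We can assume $U_{e,k+1}\In U_{e,k}$.
Let $u_n:=1^{L(n+1)}$, let $k(e,n)$ be the least $k$ with $\mu(U_{e,k})\leq2^{-L(n+1)-n-e-2}$, and let
\[V_n:=\{x\in2^\IN:(\exists e)\;u_nx\in U_{e,k(e,n)}\mbox{ or }(\exists i>n)\;(u_nx)[i]=b(i)\}.\]
Then $\mu(V_n)\leq2^{-n-1}+2^{-n-2}<2^{-n}$.
If $x\notin V_n$, then $u_nx$ is a solution, because $(u_nx)[i]=2^{\ell(i)}-1>h(i)$ for $i\leq n$.
The Turing jump $p'$ uniformly computes $k$ and $b$, and hence trees $T_n$ with $[T_n]=2^\IN\setminus V_n$.
By the Limit Lemma we obtain $\RAV_{\ell,h}\leqW\SWWKL'$.

The set $V_0$ is a union of open sets whose measures have computable, effectively summable bounds.
Hence $p'$ also computes $\mu(V_0\cap w2^\IN)$ uniformly in $w$.
It can therefore choose the bits of a point $x$ one by one such that $V_0$ has relative measure less than $1$ above
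each prefix of $x$. Since $V_0$ is open, $x\notin V_0$. So $\RAV_{\ell,h}$ is limit computable.

In contrast, the complements of the levels of a universal Martin-L\"of test relative to $\emptyset'$ yield a computable
instance of $\SWWKL'$ with only $2$--random solutions. None of these is limit computable, so the reduction is strict.
\end{proof}

If the series converges, then a random point can avoid all possible values of the counters at once.

\begin{proposition}[Convergent schemes]
\label{prop:convergent}
If $\sum_ih(i)2^{-\ell(i)}<\infty$, then $\GEN\nleqW\RAV_{\ell,h}$.
\end{proposition}
\begin{proof}
The $\Pi^0_1$--class $\{r:(\forall i)\;r[i]>h(i)\}$ has measure $\prod_i(1-(h(i)+1)2^{-\ell(i)})>0$.
By Fact~\ref{fact:known}(1) it contains a weakly $2$--random point that computes no $1$--generic point.
This point solves every computable instance of $\RAV_{\ell,h}$.
\end{proof}

\section{The Uniform Theorem of Kurtz}
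\label{sec:Kurtz}

In this section we complete the proof of Theorem~\ref{thm:main}.
As in a fireworks argument \cite{RS14,BHK18}, a block of the advice $r$ decides at which moment the computation waits for
an extension in a c.e.\ set. There, each advice waits for its own extension, so the fatal value of a block depends
on all the other blocks. We simulate all advices together instead. A waiting group is released as soon as a fixed
fraction of it can be extended. This leaves one fatal value per block, the same for all advices.
The price is that some advices are released without having met the requirement, and we have to show that only a
null set of them fails.

\begin{theorem}[Divergent schemes]
\label{thm:divergent}
If $\sum_ih(i)2^{-\ell(i)}=\infty$, then $\GEN\leqW\RAV_{\ell,h}$.
\end{theorem}
\begin{proof}
We cut $\IN$ computably into finite intervals on each of which the series has sum at least $1$.
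By distributing these intervals we obtain a computable partition of $\IN$ into sets $I_{e,k}$ with
\begin{equation}
\label{eq:divergence}
\sum_{i\in I_{e,k}}h(i)2^{-\ell(i)}=\infty\quad\mbox{for all $e,k\in\IN$}.
\end{equation}
Given $q$, let $(W_e)_e$ be the standard list of the sets of words that are c.e.\ in $q$, with increasing finite
approximations $W_{e,s}$.

{\bf Algorithm.}
For each $r\in2^\IN$ we maintain a word $v(r)$, which is initially empty.
Each $i\in\IN$, called a {\em level}, has a counter $b(i)$, a set $H_i\In2^\IN$ of points that it {\em holds}, and is either
{\em idle} or {\em waiting}. Initially all levels are idle, with $b(i)=0$ and $H_i=\emptyset$.
A point that no level holds is {\em free}.
In stage $s=\langle i,j\rangle$ we let $c:=b(i)$ and we take $e,k$ with $i\in I_{e,k}$. We then proceed as follows.
\begin{enumerate}
\item If level $i$ is idle and $c<h(i)$, then {\em round $c$ of level $i$ starts}.
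      The level becomes waiting, and $H_i$ becomes the set of all free $r$ with $r[i]=c$.
\item If level $i$ was waiting at the beginning of the stage, then let $E$ be the set of all $r\in H_i$ such that $v(r)$ has
      no prefix in $W_{e,s}$ but has an extension in $W_{e,s}$.
      If $\mu(E)\geq2^{-k-\ell(i)}$, then {\em round $c$ ends}:
      for $r\in E$ we replace $v(r)$ by its least extension in $W_{e,s}$ and say that $r$ is {\em served for $e$},
      we set $H_i:=\emptyset$ and $b(i):=c+1$, and the level becomes idle.
\item In any case, we finally append $0$ to $v(r)$ for each $r$ that is now free.
\end{enumerate}
A subscript $s$ indicates the value at the beginning of stage $s$.
Since $i\leq\langle i,j\rangle$, the word $v_s(r)$ and the level that holds $r$ at that time depend only on the
blocks $r[0],...,r[s-1]$. So each stage is a finite computation relative to $q$.
From now on $b(i):=\lim_sb_s(i)\leq h(i)$ and $v(r):=\sup_sv_s(r)$ denote the final values.

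{\bf The instance.}
The counters provide a name of $b$. Let $U_{e,s}$ be the set of all $r$ such that $v_s(r)$ has no prefix in $W_{e,s}$,
$v_s(r)$ has an extension in $W_e$, and $|v_t(r)|>s$ for some $t$.
These sets are uniformly c.e.\ open in $q$. Their intersection $N_e:=\bigcap_sU_{e,s}$ consists of those $r$ for which
$v(r)$ is infinite, no prefix of $v(r)$ is in $W_e$, and every prefix has an extension in $W_e$.

Suppose that $r[i]\not=b(i)$ for all $i$. Whenever a level $i$ holds $r$, it does so in round $r[i]$.
This round ends, since otherwise $b(i)=r[i]$, and then step (3) extends the word of $r$.
Hence $v(r)$ is infinite. If also $r\notin\bigcup_eN_e$, then $v(r)$ is $1$--generic in $q$.
Since $v(r)$ is uniformly computable from $q$ and $r$, it only remains to prove $\mu(N_e)=0$ for all $e$.

{\bf Symmetry.}
Suppose that round $c$ of level $i$ starts in stage $s$. Let $r,\tilde r$ differ only in block $i$, with
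$r[i],\tilde r[i]\geq c$. Then $r$ and $\tilde r$ are treated in the same way in all stages before $s$.
This follows by induction on the stages. The treatment of a point depends only on its word, on the level that holds it,
and on the comparison in step (1), and before stage $s$ block $i$ is only compared with numbers less than $c$.

{\bf Measure.}
Assume that $\mu(N_e)>0$ and fix $k$ with $2^{-k}<\mu(N_e)/2$.
Let $Z_i:=\{r:r[i]\geq2^{\ell(i)-1}\}$, which is the set of points whose block $i$ begins with $1$.
By approximating $N_e$ with clopen sets we see that $\mu(N_e\cap Z_i)\to\mu(N_e)/2$.
Each level has only finitely many rounds. So there is an $s_0$ such that no level $j<k$ starts or ends a round after stage
$s_0$, and such that
\begin{equation}
\label{eq:half}
\mu(N_e\cap Z_i)>2^{-k}\quad\mbox{for all $i>s_0$}.
\end{equation}

We claim that every round of a level $i\in I_{e,k}$ with $i>s_0$ ends.
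Suppose that round $c$ starts in stage $s$ and never ends. Then $s\geq i>s_0$.
Let $Y$ be the set of all $r$ that are free at the beginning of stage $s$ and for which $v_s(r)$ has no prefix in $W_e$
but has an extension in $W_e$.
The points $r\in Y$ with $r[i]=c$ are held by level $i$ from stage $s$ on, so their words never change again.
There are only finitely many such words, and hence all these points belong to $E$ in every sufficiently late stage of level $i$.
As the round does not end,
\[\mu(\{r\in Y:r[i]=c\})<2^{-k-\ell(i)}.\]
By symmetry, the same bound holds with any $d\geq c$ in place of $c$.
Since $c<2^{\ell(i)-1}$, we can sum over $2^{\ell(i)-1}\leq d<2^{\ell(i)}$ and obtain $\mu(Y\cap Z_i)<2^{-k-1}$.

Every point of $N_e\setminus Y$ is held by some level $j$ at the beginning of stage $s$.
Here $j\geq k$, for otherwise the point would be held forever and its word would be finite. Therefore
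$\mu(N_e\setminus Y)\leq\sum_{j\geq k}2^{-\ell(j)}\leq2^{-k-1}$.
Altogether $\mu(N_e\cap Z_i)<2^{-k}$, in contradiction to (\ref{eq:half}). This proves the claim.

Thus each level $i\in I_{e,k}$ with $i>s_0$ completes $h(i)$ rounds, and in each of them it serves a set of measure at
least $2^{-k-\ell(i)}$ for $e$. These sets are pairwise disjoint, because the word of a point that has been served for $e$
has a prefix in $W_{e,t}$ in all later stages $t$. This contradicts (\ref{eq:divergence}). Hence $\mu(N_e)=0$.
\end{proof}

Propositions~\ref{prop:upper} and \ref{prop:convergent} and Theorem~\ref{thm:divergent} together yield Theorem~\ref{thm:main}.

\section{Martin-L\"of Random Points}
\label{sec:random}

In this section we turn to the non-uniform content of Theorem~\ref{thm:divergent}.
If we give up uniformity, then Martin-L\"of randomness can take over the role of $\NULL$.

\begin{proposition}
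\label{prop:ML}
Let $(\ell,h)$ be a block scheme with $\sum_ih(i)2^{-\ell(i)}=\infty$.
There is a function $b\leq h$ with a computable non-decreasing approximation such that every Martin-L\"of random $r$ with
$r[i]\not=b(i)$ for almost all $i$ computes a $1$--generic point.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:divergent} there is a computable instance $((U_{e,k}),b)$ of $\RAV_{\ell,h}$ all of whose solutions
compute $1$--generic points.
If $r$ is weakly 2--random, then we replace the finitely many blocks with $r[i]=b(i)$ by blocks of ones.
The result is still weakly $2$--random, and hence it is a solution.
If $r$ is not weakly $2$--random, then Fact~\ref{fact:known}(2) and (3) apply.
\end{proof}

Let $h:\IN\to\IN$ be computable. An {\em $h$--Demuth test} is a sequence of c.e.\ open sets $G_n$ with
$\mu(G_n)\leq2^{-n}$ whose indices have a computable approximation with at most $h(n)$ mind changes at $n$.
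A point is {\em $h$--Demuth random} if it belongs to only finitely many $G_n$ for each such test.
Demuth randomness requires this for all computable $h$. The proof in \cite{BP19} yields a test with $O(2^n)$ mind changes.
The exact threshold is lower; for instance, about $2^n/(n\log n)$ mind changes are enough.

\begin{theorem}[Mind changes]
\label{thm:Demuth}
Let $h:\IN\to\IN$ be computable. Every $h$--Demuth random point computes a $1$--generic point if and only if
$\sum_nh(n)2^{-n}=\infty$.
\end{theorem}
\begin{proof}
If the series diverges, then we apply Proposition~\ref{prop:ML} to $\ell(i):=i+2$ and $\tilde h(i):=\min\{h(i+2),2^{i+1}\}$.
The sets $G_0:=G_1:=\emptyset$ and $G_{i+2}:=\{r:r[i]=b(i)\}$ form an $h$--Demuth test.
Since $h$--Demuth random points are Martin-L\"of random, the claim follows.

If the series converges, then we consider all versions of all $G_n$ in a given $h$--Demuth test, where we stop the enumeration
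of a version before its measure exceeds $2^{-n}$. Their measures add up to at most $\sum_n(h(n)+1)2^{-n}<\infty$, so they
form a Solovay test. Hence every Martin-L\"of random point is $h$--Demuth random, and Fact~\ref{fact:known}(1) provides a
counterexample.
\end{proof}

The blocks in Proposition~\ref{prop:ML} may be as long as we like. This leads to a much weaker hypothesis of a different kind.
A point $r$ is {\em complex relative to $\emptyset'$} if there is an order function $g$ with
$K^{\emptyset'}(r|_n)\geq g(n)$ for all $n$. This covers all points of positive effective Hausdorff dimension relative to
$\emptyset'$.

\begin{theorem}[Complexity]
\label{thm:complex}
Every Martin-L\"of random point that is complex relative to $\emptyset'$ computes a $1$--generic point.
\end{theorem}
\begin{proof}
Let $g$ be the order function for the given point $r$.
We choose $\ell$ recursively such that $g(L(i+1))\geq2L(i)+i$, we let $h(i):=2^{\ell(i)-1}$, and we take $b$ from
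Proposition~\ref{prop:ML}. If $r[i]=b(i)$, then $\emptyset'$ computes $r|_{L(i+1)}$ uniformly from $r|_{L(i)}$, so that
$K^{\emptyset'}(r|_{L(i+1)})\leq2L(i)+O(1)$. This can only happen for finitely many $i$.
\end{proof}

\begin{corollary}[Random exceptions]
\label{cor:dimension-zero}
The set of Martin-L\"of random points that compute no $1$--generic point is $\gamma$--null for every computable
$\gamma:\IN\to\IQ_{>0}$ that tends to $0$. In particular, it has Hausdorff dimension zero.
\end{corollary}
\begin{proof}
We choose $\ell$ with $2^{L(i)}\gamma(L(i+1))\leq2^{-i}$ and let $h(i):=2^{\ell(i)-1}$.
By Proposition~\ref{prop:ML} each point in question lies in $\{r:r[i]=b(i)\}$ for infinitely many $i$, and this set is
generated by $2^{L(i)}$ words of length $L(i+1)$. For the last claim we take $\gamma(n):=1/(n+1)$.
\end{proof}

The earlier results give no bound below $1$ on this dimension.
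Indeed, write Chaitin's $\Omega$ on the square positions and any sequence that is random relative to $\Omega$ on the others.
The resulting points are Martin-L\"of random by van Lambalgen's Theorem, they are not Demuth random, and they form a set of
Hausdorff dimension one.

\section{Minimal Degrees}
\label{sec:minimal}

In this section we prove the basis theorem that limits further improvements.
For $m:\IN\to\IN$, an {\em $m$--word} is a word $\tau\in\IN^*$ with $\tau(n)<m(n)$ for all $n<|\tau|$.

\begin{theorem}[Minimal basis theorem]
\label{thm:minimal}
Let $m:\IN\to\IN\setminus\{0\}$ and $\varepsilon:\IN\to\IQ\cap[0,1)$ be computable with $m(n)\to\infty$ and $\varepsilon(n)\to0$.
Let $S$ be a non-empty tree of $m$--words, of arbitrary complexity, in which every word of length $n$ has at least
$(1-\varepsilon(n))m(n)$ children. Then $S$ has a path of minimal Turing degree.
\end{theorem}

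Liu \cite[Theorem~2.1]{Liu26} proved this under the additional hypothesis that
$\varepsilon(n)(\sum_{j<n}\log m(j))^k\to0$ for all $k$.
We use the bushy tree forcing of \cite{KL09,KM17} with conditions as in \cite{Liu26}. As Liu does, we split many nodes at once
by a random partition of the outputs. In his argument this costs a factor in bushiness that grows with the number of nodes.
Our new ingredients are a case distinction on finite sets of outputs and Lemma~\ref{lem:three}, which together reduce this
factor to $3$.

\subsection*{Bushy Trees}

All nodes below are $m$--words. A {\em tree over $\rho$} is a set of extensions of $\rho$ that contains $\rho$ and is closed
under those prefixes that extend $\rho$.
For positive $\kappa$, a finite tree over $\rho$ is {\em $\kappa$--bushy} if each node $\tau$ that is not a leaf has at least
$\kappa(|\tau|)$ children. A set $A$ is {\em $\kappa$--big over $\rho$} if it contains all leaves of such a tree, and
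{\em $\kappa$--small over $\rho$} otherwise. We use three standard properties (see \cite{KM17}).
\begin{itemize}
\item[(B1)] The union of a $\kappa$--small and a $\lambda$--small set is $(\kappa+\lambda)$--small.
\item[(B2)] If $A$ is $\kappa$--big over each leaf of a $\kappa$--bushy tree over $\rho$, then $A$ is $\kappa$--big over $\rho$.
\item[(B3)] For c.e.\ $A$ and computable $\kappa$, being $\kappa$--big over $\rho$ is uniformly c.e.
\end{itemize}

\begin{definition}[Conditions]
A {\em condition} $(\sigma,T,S)$ consists of a c.e.\ tree $T$ over $\sigma$ and an arbitrary tree $S\In T$ over $\sigma$
for which there are computable {\em bounds} $\alpha,\beta:\IN\to\IQ$ with the following properties:
$\beta\geq1$, $\alpha(n)/\beta(n)\to\infty$, and every $\tau\in S$ has at least $\alpha(|\tau|)>0$ children in $S$ and fewer
than $\beta(|\tau|)$ children in $T\setminus S$.
A condition $(\tilde\sigma,\tilde T,\tilde S)$ {\em extends} it if $\tilde S\In S$.
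A condition {\em forces} a property if all $G\in[S]$ have it.
\end{definition}

The set $[S]$ of paths is non-empty and compact. For $\rho\in S$ we obtain an extension by restricting both trees to the extensions of $\rho$.
So we can always assume that an inequality that holds for almost all $n$ holds for all $n\geq|\sigma|$, and all inequalities
between bounds are meant in this range.

\begin{lemma}[Pruning]
\label{lem:pruning}
Let $(\sigma,T,S)$ be a condition with bounds $\alpha,\beta$, and let $\kappa$ be computable with $0<\kappa<\alpha$ and
$\alpha(n)/\kappa(n)\to\infty$. If $A$ is $\kappa$--small over $\rho\in S$, then there is an extension
$(\rho,\tilde T,\tilde S)$ with $\tilde S\cap A=\emptyset$.
\end{lemma}
\begin{proof}
Let $\tilde T$ consist of the extensions of $\rho$ in $T$. Let $\tilde S$ consist of those $\tau\in S\cap\tilde T$ such that $A$ is
$\kappa$--small over all words between $\rho$ and $\tau$, inclusively. Then $\tilde S\cap A=\emptyset$.
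By (B2), each $\tau\in\tilde S$ has fewer than $\kappa(|\tau|)$ children over which $A$ is $\kappa$--big.
So $\alpha-\kappa$ and $\beta+\kappa$ are bounds.
\end{proof}

We regard a Turing functional $\Phi$ as a monotone computable map from $m$--words to binary words, and we let
$\Phi(G):=\sup_n\Phi(G|_n)$. The next lemma is the usual cone avoidance property.

\begin{lemma}[Cone avoidance]
\label{lem:cone}
If $y\in2^\IN$ is not computable, then every condition has an extension that forces $\Phi(G)\not=y$.
\end{lemma}
\begin{proof}
We can assume $\beta<\alpha$. Let $C_{n,a}$ be the set of all $\tau\in T$ such that $\Phi(\tau)$ has the bit $a$ at position $n$.
Suppose that some $C_{n,1-y(n)}$ is $\beta$--big over $\sigma$. Each node of $S$ has fewer than $\beta$ children in
$T\setminus S$, so the witnessing tree has a leaf in $S$, and we restrict the condition to this leaf.
If some $C_{n,y(n)}$ is $\beta$--small over $\sigma$, then we remove it by Lemma~\ref{lem:pruning}.
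If neither happens, then $y(n)$ is the unique $a$ for which $C_{n,a}$ is $\beta$--big over $\sigma$, and $y$ is computable by (B3).
\end{proof}

\subsection*{Simultaneous Splitting}

We need a weak form of Frankl's bound for three-wise intersecting families \cite{Fra76}, for which we include a proof.
For a family $\AA$ of subsets of a finite set $V$ we let $P(\AA):=|\AA|2^{-|V|}$.

\begin{lemma}[Three families]
\label{lem:three}
Let $t$ be an integer and let $\AA_1,\AA_2,\AA_3$ be families of subsets of a finite set $V$ that are closed under supersets.
If $|A_1\cap A_2\cap A_3|\geq t$ for all $A_j\in\AA_j$, then $P(\AA_1)P(\AA_2)P(\AA_3)\leq2^{-t}$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. If $V=\emptyset$, then $t\leq0$ or one of the families is empty.
Otherwise we fix $x\in V$. Let $a_j$ and $a_j^+$ be the proportions of those $A\In V\setminus\{x\}$ with $A\in\AA_j$ and with
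$A\cup\{x\}\in\AA_j$, respectively. Then $a_j\leq a_j^+$ and $P(\AA_j)=(a_j+a_j^+)/2$.
We can assume $M:=a_1^+a_2^+a_3^+>0$, and we let $u:=\max_ja_j/a_j^+\leq1$.
The induction hypothesis gives $M\leq2^{1-t}$ and $uM\leq2^{-t}$.
The product in question is at most $M(\frac{1+u}{2})^3$.
For $u\leq\frac12$ this is at most $\frac{27}{64}M\leq2^{-t}$.
For $\frac12\leq u\leq1$ we have $(\frac{1+u}{2})^3\leq u$ by convexity, and we get the bound $uM\leq2^{-t}$.
\end{proof}

Given a condition $(\sigma,T,S)$, a functional $\Phi$ and a set $E\In2^\IN$, we let
\[O(E):=\{\tau\in S:\Phi(\tau)\mbox{ is not a prefix of any }y\in E\}.\]
We call two finite trees {\em separated} if $\Phi(\tau)$ and $\Phi(\tilde\tau)$ are incomparable for every leaf $\tau$ of the
first and every leaf $\tilde\tau$ of the second. A tree is {\em proper} if it has more than one node.

\begin{lemma}[Splitting]
\label{lem:splitting}
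Let $0<\kappa\leq\alpha$, and suppose that $O(E)$ is $3\kappa$--big over $\rho$ for all $\rho\in S$ and all finite $E\In2^\IN$.
Then for any distinct $\rho_1,...,\rho_n\in S$ there are pairwise separated, proper, $\kappa$--bushy trees $F_j\In S$ over $\rho_j$.
\end{lemma}
\begin{proof}
For a set $W$ of binary words let $D(W):=\{\tau\in S:\Phi(\tau)$ has a prefix in $W\}$.
If $\tau\in O(\{\Phi(\rho)000...\})$ extends $\rho$, then $\Phi(\tau)$ is longer than $\Phi(\rho)$.
By iterating (B2) we see that $D(\{0,1\}^l)$ is $3\kappa$--big over $\rho$ for all $l$ and all $\rho\in S$.

We claim that for each finite $R\In S$ there are $l$ and $W\In\{0,1\}^l$ such that $D(W)$ and $D(\{0,1\}^l\setminus W)$ are both
$\kappa$--big over every $\rho\in R$.

Fix $t\geq1$ with $2|R|2^{-t/3}<1$. For each tuple $\bar y=(y_1,...,y_t)\in(2^\IN)^t$ and each $\rho\in R$ we choose a tree that
witnesses that $O(\{y_1,...,y_t\})$ is $3\kappa$--big over $\rho$. These finitely many finite trees are also witnesses for all tuples
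in a neighborhood of $\bar y$. By compactness, finitely many trees suffice for all tuples.
Let $l$ bound the lengths of $\Phi(\tau)$ for all their leaves $\tau$, and let $V:=\{0,1\}^l$.

Let $X\In V$ with $|X|\leq t$. We choose $\bar y$ such that every word of $X$ is a prefix of some $y_j$.
For a leaf $\tau$ of one of the selected trees for $\bar y$, the word $\Phi(\tau)$ has length at most $l$ and is not a prefix of any word in $X$.
Since $D(V)$ is $3\kappa$--big over $\tau$, it follows by (B2) that
\begin{equation}
\label{eq:off}
D(V\setminus X)\mbox{ is $3\kappa$--big over every }\rho\in R.
\end{equation}
For $\rho\in R$ let $\AA_\rho$ be the family of all $A\In V$ such that $D(V\setminus A)$ is $\kappa$--small over $\rho$.
It is closed under supersets. If $A_1,A_2,A_3\in\AA_\rho$, then $D(V\setminus(A_1\cap A_2\cap A_3))$ is $3\kappa$--small over $\rho$
by (B1), and so $|A_1\cap A_2\cap A_3|>t$ by (\ref{eq:off}). Lemma~\ref{lem:three} yields $P(\AA_\rho)\leq2^{-t/3}$.
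By the choice of $t$ there is a $W\In V$ such that neither $W$ nor $V\setminus W$ belongs to any $\AA_\rho$. This proves the claim.

Now we start with the trees $F_j$ that consist of $\rho_j$ and its children in $S$, and we treat the pairs $j<j'$ one after the other.
We apply the claim to the set $R$ of the current leaves of $F_j$ and $F_{j'}$.
To each leaf of $F_j$ we attach a $\kappa$--bushy tree with leaves in $D(W)$, and to each leaf of $F_{j'}$ one with leaves in
$D(V\setminus W)$. The two trees are then separated, and they remain so when further trees are attached to their leaves.
No node is ever removed, so all trees stay $\kappa$--bushy.
\end{proof}

\subsection*{The Construction}

We can now meet the requirements for minimality.

\begin{proposition}
\label{prop:requirement}
For every $\Phi$, every condition has an extension that forces the following: if $\Phi(G)$ is infinite, then it is computable
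or it computes $G$.
\end{proposition}
\begin{proof}
Let $(\sigma,T,S)$ have bounds $\alpha,\beta$. The computable function $\kappa:=\beta\lceil\sqrt{|\alpha|/\beta}\,\rceil$ satisfies
$\kappa(n)/\beta(n)\to\infty$ and $\alpha(n)/\kappa(n)\to\infty$. We can assume $2\beta<\kappa$ and $3\kappa<\alpha$.

{\bf Case 1.} There are $\rho\in S$ and a finite $E$ such that $O(E)$ is $3\kappa$--small over $\rho$.
We remove $O(E)$ by Lemma~\ref{lem:pruning}. This forces that $\Phi(G)$ is finite or belongs to $E$.
Then we apply Lemma~\ref{lem:cone} to each non-computable member of $E$.

{\bf Case 2.} Otherwise Lemma~\ref{lem:splitting} applies.
We enumerate certain words $\tau$, called {\em roots}, each with a proper $\kappa$--bushy tree $F_\tau\In T$ over $\tau$.
The first root is $\sigma$, and $F_\sigma$ consists of $\sigma$ and its children in $S$. For each root $\tau$ we search for
\begin{enumerate}
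\item a $(\kappa-\beta)$--bushy tree $F_\tau^*\In F_\tau$ over $\tau$ all of whose leaves are leaves of $F_\tau$, and
\item pairwise separated, proper, $\kappa$--bushy trees $F_\rho\In T$ over the leaves $\rho$ of $F_\tau^*$.
\end{enumerate}
If the search succeeds, then the leaves $\rho$ of the first $F_\tau^*$ found become roots, with the trees $F_\rho$ found along with it.
Let $\tilde T$ be the union of all $F_\tau^*$, and let $\tilde S:=S\cap\tilde T$. The tree $\tilde T$ is c.e.

The search succeeds for every root $\tau\in S$. Indeed, each node of $F_\tau\cap S$ that is not a leaf of $F_\tau$ has more than
$\kappa-\beta$ children in $F_\tau\cap S$. So $F_\tau\cap S$ satisfies (1), and Lemma~\ref{lem:splitting} provides (2).
It follows that every $\nu\in\tilde S$ is a non-leaf node of some $F_\tau^*$, where $\tau=\nu$ if $\nu$ is a root.
Hence $\nu$ has at least $\kappa-\beta$ children in $\tilde T$, and fewer than $\beta$ of its children in $\tilde T$ lie outside of $S$.
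Thus $(\sigma,\tilde T,\tilde S)$ is an extension with bounds $\kappa-2\beta$ and $\beta$.

Let $G\in[\tilde S]$ and let $\Phi(G)$ be infinite. The path $G$ runs through roots $\sigma=\tau_0,\tau_1,\tau_2,...$, where
$\tau_{j+1}$ is a leaf of $F_{\tau_j}^*$. In particular, $\tau_{j+2}$ is a leaf of $F_{\tau_{j+1}}$ with $\Phi(\tau_{j+2})\prefix\Phi(G)$.
By separation, $\tau_{j+1}$ is the only leaf $\rho$ of $F_{\tau_j}^*$ such that $F_\rho$ has a leaf $\nu$ with
$\Phi(\nu)\prefix\Phi(G)$. So $\Phi(G)$ computes $\tau_{j+1}$ from $\tau_j$, and hence it computes $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The empty word, the tree of all $m$--words and $S$ form a condition with bounds $\alpha=(1-\varepsilon)m$ and $\beta=\varepsilon m+1$.
We restrict it to some $\sigma\in S$ beyond which $\alpha>1$. Let $z_0,z_1,...$ be all computable functions.
We delete from $S$ every $\tau$ with $\tau(|\sigma|+e)=z_e(|\sigma|+e)$ for some $e$.
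This gives an extension with bounds $\alpha-1$ and $\beta+1$ that has no computable path.
Now we apply Proposition~\ref{prop:requirement} to all functionals in turn.
By compactness, the resulting conditions have a common path, and its degree is minimal.
\end{proof}

\section{The Theorem of Kurtz Without Randomness}
\label{sec:gauge}

In this section we show that neither avoidance nor complexity alone computes $1$--generic points.
For an order function $m\geq2$ let $\DNC_m(q)$ be the set of all $G\in\IN^\IN$ with $G(n)<m(n)$ for all $n$ that differ at each $n$ from
the value on $n$ of the $n$--th partial $q$--computable function, if this value exists.
The first part of the following corollary answers \cite[Question~1.4]{Liu26}.

\begin{corollary}[Diagonal non-computability]
\label{cor:DNC}
Let $m\geq2$ be an order function. For every $b\in\IN^\IN$ there is a $G$ of minimal degree with $G(n)<m(n)$ and $G(n)\not=b(n)$
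for all $n$. In particular, $\DNC_m(q)$ has a member of minimal degree for every $q$, and $\GEN\nleqW\DNC_m^{(n)}$ for all $n$.
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm:minimal} with $\varepsilon:=1/m$. The last claim follows with Fact~\ref{fact:known}(4).
\end{proof}

We pass from trees to weights with a martingale argument of the kind used by Greenberg and Miller \cite{GM11}.

\begin{proposition}
\label{prop:weight}
Let $\varphi\geq2$ be an order function and $\gamma(n):=2^{-n}\varphi(n)$.
If $B$ has $\gamma$--weight less than $1$, then some $r\in2^\IN$ of minimal degree has no prefix in $B$.
\end{proposition}
\begin{proof}
We choose a computable sequence $0=L_0<L_1<...$ with $L_{n+1}-L_n>n$ and $\varphi(L_n)\geq(n+2)!$.
We identify binary words of length $L_n$ with $m$--words of length $n$, where $m(j):=2^{L_{j+1}-L_j}$. The function
\[M(u):=2^{|u|}\sum_{w\in B}\varphi(|w|)\,\mu(w2^\IN\cap u2^\IN)\]
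is a martingale with initial value less than $1$.
Let $S$ be the tree of all $u$ of some length $L_n$ such that $M(u|_{L_j})<(j+1)!$ for all $j\leq n$.
By Markov's inequality, such a $u$ loses at most a fraction $\varepsilon(n):=1/(n+2)$ of its children.
Hence $S$ has a path $r$ of minimal degree by Theorem~\ref{thm:minimal}.
If $w\in B$ were a prefix of $r$ with $L_n\leq|w|<L_{n+1}$, then $M(r|_{L_{n+1}})\geq\varphi(|w|)\geq(n+2)!$, which is impossible.
\end{proof}

The following result should be compared with Theorem~\ref{thm:complex} and Corollary~\ref{cor:dimension-zero}.
It sharpens the theorem of Liu \cite{Liu26} that the minimal degrees have Hausdorff dimension one.

\begin{theorem}[Optimality of the uniform measure]
\label{thm:gauge}
\begin{enumerate}
\item For every oracle $z$ and every order function $d\geq1$ there is a point $r$ of minimal degree with
      $K^z(r|_n)\geq n-d(n)$ for all $n$. This point computes no $1$--generic point.
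\item Let $\varphi:\IN\to\IN\setminus\{0\}$ be computable and non-decreasing, and let $\gamma(n):=2^{-n}\varphi(n)$.
      The set of points that compute no $1$--generic point is $\gamma$--null if and only if $\varphi$ is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $\varphi:=2^d$ the set $B:=\{w:K^z(w)<|w|-d(|w|)\}$ has weight less than $1$ by Kraft's inequality.
So Proposition~\ref{prop:weight} and Fact~\ref{fact:known}(4) apply.

(2) If $\varphi$ is bounded, then this is Theorem~\ref{thm:Kurtz}.
Otherwise Proposition~\ref{prop:weight}, applied to $2\varphi$, shows that already the points of minimal degree do not form a
$\gamma$--null set.
\end{proof}

\section{Conclusion}

For block schemes with a divergent series we have refined Fact~\ref{fact:BHK} to
\[\GEN\leqW\RAV_{\ell,h}\lW\SWWKL'.\]
The problem on the left cannot be replaced by $\BCT_2$, by \cite[Theorem~10.4]{BHK18}.
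The table summarizes the non-uniform results.

\begin{center}
\begin{tabular}{l|l}
hypothesis on $r$ & guarantees a $1$--generic point \\\hline
$h$--Demuth random & if and only if $\sum_nh(n)2^{-n}=\infty$\\
Martin-L\"of random, complex relative to $\emptyset'$ & yes\\
weakly $2$--random & no (Fact~\ref{fact:known})\\
$K^z(r|_n)\geq n-d(n)$ for an order function $d$ & no, for any $z$ and $d$
\end{tabular}
\end{center}

These results do not characterize the individual random points that compute a $1$--generic point.
Hyperimmune degree is necessary, and we have not been able to decide whether it is sufficient.

\begin{question}
Does every Martin-L\"of random point of hyperimmune degree compute a $1$--generic point?
\end{question}

\end{document}
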